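\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newtheorem*{thm32}{Theorem 3.2}
\newtheorem*{cor33}{Corollary 3.3}

\newcommand{\bt}{\circledast}
\newcommand{\boxt}{\boxtimes}

\title[Finiteness of tensor products by the pigeonhole principle]{Tensor products of finite groups are finite by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20F05, 20F12, 20F99, 20J99}
\keywords{Nonabelian tensor product, general tensor product, Inassaridze's tensor product, box-tensor product, pigeonhole principle, finite groups}

\begin{document}

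\begin{abstract}
Kalithasan and Thomas recently proved that the general tensor product $G\bt H$ of two finite groups is finite, for arbitrary actions by automorphisms of the groups on themselves and on each other. Their proof combines an averaging argument in the abelianization with Schur's theorem. We give a shorter proof which needs neither and works directly with the two defining relations. One application of the pigeonhole principle shows that, if $G$ is finite and $H$ is arbitrary, every product of $|G|+1$ tensors is a product of $|G|$ tensors. Finiteness follows at once, with the explicit bound $|G\bt H|\le(|G||H|)^{|G|}$.
\end{abstract}

\maketitle

\section{Introduction}

The nonabelian tensor product of groups comes from the work of R. Brown and J.-L. Loday in homotopy theory \cite{BL84,BL87}. It is defined for two groups which act on themselves by conjugation and on each other in a compatible way. N. Inassaridze \cite{Ina96a} dropped the compatibility in order to define homology with nonabelian coefficients, while Ladra and Thomas \cite{LT12} allowed self-actions other than conjugation. Kalithasan and Thomas \cite{KT26} removed both restrictions at once, and proved that the resulting product of two finite groups is still finite. The aim of this paper is to give a simpler proof of their theorem.

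We say that groups $G$ and $H$ \emph{act on themselves and on each other} if we are given four left actions by automorphisms: of $G$ on $G$, of $G$ on $H$, of $H$ on $G$ and of $H$ on $H$. The result of letting $a$ act on $b$ is written ${}^{a}b$. No relation between the four actions is assumed.

\begin{defn}[See {\cite[Definition~1.5]{KT26}}]\label{def:general}
Suppose that $G$ and $H$ act on themselves and on each other. Their \emph{general tensor product} $G\bt H$ has one generator $g\bt h$, called a \emph{tensor}, for each pair $(g,h)\in G\times H$, and the defining relations
\begin{align}
gg'\bt h &= \big({}^{g}g'\bt{}^{g}h\big)(g\bt h), \tag{1.1.1}\\
g\bt hh' &= (g\bt h)\big({}^{h}g\bt{}^{h}h'\big), \tag{1.1.2}
\end{align}
where $g,g'\in G$ and $h,h'\in H$.
\end{defn}

The earlier constructions are obtained from this one as follows.

\begin{defn}[See {\cite{BL87,Ina96a,LT12}}]\label{def:special}
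(a) If ${}^{({}^{a}b)}c={}^{a}\big({}^{b}({}^{a^{-1}}c)\big)$ for all $a,b,c\in G\cup H$, then $G\bt H$ is called the \emph{box-tensor product} $G\boxt H$. If moreover both self-actions are by conjugation, then the actions are called \emph{compatible}, and $G\bt H$ is the \emph{nonabelian tensor product} of Brown and Loday.

(b) If both self-actions are by conjugation and the mutual actions are arbitrary, then \emph{Inassaridze's tensor product} $G\otimes H$ is the quotient of $G\bt H$ by the relations
\[
(g\bt h)(g'\bt h')(g\bt h)^{-1}={}^{[g,h]}g'\bt{}^{[g,h]}h',
\]
where $[g,h]=ghg^{-1}h^{-1}$ is taken in the free product $G\ast H$.
\end{defn}

For compatible actions, the finiteness of the tensor product of two finite groups is due to Ellis \cite{Ell87}, whose proof is homological. Proofs without homology were later found by Thomas \cite{Tho10} and by Ladra and Thomas \cite{LT12}. The latter proof rests on Dietzmann's Lemma and covers the box-tensor product. Special cases of Inassaridze's product were treated in \cite{Ina96b,LT12}, and the general case was settled in \cite{KT26}. The proof there has three parts: the tensors form a normal set, an averaging argument shows that the abelianization is finite, and Schur's theorem shows that the derived subgroup is finite. We keep the first part, a standard calculation which we repeat in full, and replace the other two by one use of the pigeonhole principle. No result from the literature is used in the proof.

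Proving finiteness by shortening words is an old idea; see Rosenlicht \cite{Ros62} for products of commutators. The closest argument known to us is that of Bastos, Nakaoka and Rocco \cite[proof of Theorem~B]{BNR18}, for compatible actions. They gather many copies of one tensor and shorten the resulting power, using the fact that a suitable power of the tensor is central in an auxiliary group $\eta(G,H)$. The construction of that group uses compatibility. Our way of shortening a word needs no repeated tensor and no central element.

Our main result is the following. The finiteness assertion in it is \cite[Theorem~3.3]{KT26}.

\begin{thm32}
Suppose that $G$ and $H$ act on themselves and on each other, and that $G$ is finite. Then every element of $G\bt H$ is a product of $|G|$ tensors. If $H$ is also finite, then $G\bt H$ is finite, of order at most $(|G||H|)^{|G|}$.
\end{thm32}

The bound passes to the products of Definition~\ref{def:special}.

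\begin{cor33}
For finite groups $G$ and $H$, Inassaridze's tensor product, the box-tensor product and the nonabelian tensor product, whenever defined, have order at most $(|G||H|)^{|G|}$.
\end{cor33}

\subsection*{Strategy of the proof}

By (1.1.2), two adjacent tensors merge into one as soon as the first entry of the right-hand tensor has the correct value. By (1.1.1), the first entry of a tensor can be given any value we like, at the cost of one extra tensor, and extra tensors can be moved out of the way. So a block of $r$ tensors can be merged into one at the cost of $r-1$ extra tensors. This gains nothing, unless the last tensor of the block already has the correct first entry, in which case we save one factor. The pigeonhole principle finds such a block in every word of length $|G|+1$. Section~2 contains the rewriting rules and Section~3 the shortening argument. Section~4 records two known consequences, one of which is Schur's theorem itself.

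\section{Preliminaries}

In this section and the next, $G$ and $H$ act on themselves and on each other, and $Y\subseteq G\bt H$ is the set of tensors. We write $Y^k$ for the set of products of $k$ tensors, with $Y^0=\{1\}$. The first lemma is read off from the defining relations.

\begin{lem}\label{lem:rules}
Let $a,g\in G$ and $b,h\in H$.
\begin{enumerate}
\item[(i)] $g\bt h=z\,(a\bt h)$ for some $z\in Y$.
\item[(ii)] $(a\bt h)({}^{h}a\bt b)=a\bt b'$ for some $b'\in H$.
\item[(iii)] $1\bt h=1$ and $(a\bt h)^{-1}\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $g=ag'$ and apply (1.1.1). For (ii), write $b={}^{h}h'$ and apply (1.1.2); then $b'=hh'$. For (iii), the case $g=g'=1$ of (1.1.1) says that $1\bt h$ is its own square, so it is trivial. Now (i) with $g=1$ gives $(a\bt h)^{-1}\in Y$.
\end{proof}

The second lemma lets us move one tensor past another. The calculation is the usual one, see \cite[Proposition~3]{BJR87} and \cite[Proposition~3.4]{LT12}. That it works for arbitrary actions was observed in \cite[Lemmas~2.4 and~2.5]{KT26}.

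\begin{lem}\label{lem:move}
We have $yY=Yy$ for every $y\in Y$.
\end{lem}

\begin{proof}
Let $y=g\bt h$. For $g'\in G$ and $h'\in H$, put
\[
u={}^{({}^{g}h)}({}^{g}g')\bt{}^{({}^{g}h)}({}^{g}h')
\qquad\text{and}\qquad
v={}^{({}^{h}g)}({}^{h}g')\bt{}^{({}^{h}g)}({}^{h}h').
\]
Applying the two defining relations to $gg'\bt hh'$ in the two possible orders, we get
\begin{align*}
gg'\bt hh' &=\big({}^{g}g'\bt{}^{g}h\,{}^{g}h'\big)(g\bt hh')
=\big({}^{g}g'\bt{}^{g}h\big)\,u\,y\,\big({}^{h}g\bt{}^{h}h'\big),\\
gg'\bt hh' &=(gg'\bt h)\big({}^{h}g\,{}^{h}g'\bt{}^{h}h'\big)
=\big({}^{g}g'\bt{}^{g}h\big)\,y\,v\,\big({}^{h}g\bt{}^{h}h'\big).
\end{align*}
Hence $uy=yv$. Since every element acts bijectively, both $u$ and $v$ range over all of $Y$ as $(g',h')$ ranges over $G\times H$.
\end{proof}

\section{Finiteness of $G\bt H$}

We now carry out the shortening argument. The pigeonhole step is modeled on the familiar proof that any $n$ elements of a group of order $n$, written in a row, contain a consecutive block with trivial product.

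\begin{prop}\label{prop:short}
If $G$ has finite order $n$, then $Y^{n+1}\subseteq Y^{n}$.
\end{prop}

\begin{proof}
Consider a product $y_0y_1\cdots y_n$ of tensors $y_k=g_k\bt h_k$. Put $p_k=h_{k-1}\cdots h_1h_0\in H$, with $p_0=1$. Two of the $n+1$ elements ${}^{p_k^{-1}}g_k$ of $G$ must coincide, say those with indices $i<j$. Call their common value $c$, and put $a_k={}^{p_k}c$ and $x_k=a_k\bt h_k$. Then
\begin{equation}
x_i=y_i,\qquad x_j=y_j,\qquad\text{and}\qquad a_{k+1}={}^{h_k}a_k\quad(i\le k<j). \tag{3.1.1}
\end{equation}

By Lemma~\ref{lem:rules}(i), for each of the $j-i-1$ indices $k$ with $i<k<j$ we can write $y_k=z_kx_k$ with $z_k\in Y$. Moving these extra tensors to the left by Lemma~\ref{lem:move} gives
\begin{equation}
y_i\cdots y_j=x_i\,(z_{i+1}x_{i+1})\cdots(z_{j-1}x_{j-1})\,x_j\in Y^{j-i-1}\,x_ix_{i+1}\cdots x_j. \tag{3.1.2}
\end{equation}
By (3.1.1) and Lemma~\ref{lem:rules}(ii), multiplying a tensor of the form $a_{k+1}\bt b$ on the left by $x_k$ gives a tensor of the form $a_k\bt b'$. So, multiplying from right to left, we see that $x_ix_{i+1}\cdots x_j$ is a single tensor. By (3.1.2), the block $y_i\cdots y_j$ of $j-i+1$ tensors is therefore a product of $j-i$ tensors, and $y_0\cdots y_n\in Y^n$.
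\end{proof}

The main theorem is now immediate.

\begin{thm}\label{thm:main}
Suppose that $G$ and $H$ act on themselves and on each other, and that $G$ is finite. Then every element of $G\bt H$ is a product of $|G|$ tensors. If $H$ is also finite, then $G\bt H$ is finite, of order at most $(|G||H|)^{|G|}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rules}(iii), the generating set $Y$ contains $1$ and is closed under inverses, so $G\bt H$ is the union of the chain $Y\subseteq Y^2\subseteq Y^3\subseteq\cdots$. By Proposition~\ref{prop:short}, the chain is constant from $Y^{|G|}$ on. Thus $G\bt H=Y^{|G|}$. If $H$ is finite, then $|Y|\le|G||H|$, and the bound follows.
\end{proof}

As in \cite[Corollaries~3.4 and~3.5]{KT26}, the other three products are covered as well.

\begin{cor}\label{cor:others}
For finite groups $G$ and $H$, Inassaridze's tensor product, the box-tensor product and the nonabelian tensor product, whenever defined, have order at most $(|G||H|)^{|G|}$.
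\end{cor}

\begin{proof}
By Definition~\ref{def:special}, each of these groups is $G\bt H$ or a quotient of it.
\end{proof}

\begin{rem}\label{rem:bounds}
(a) In fact $|G|-1$ tensors suffice. In a product of $|G|$ tensors, either some $g_k$ is $1$ and that factor can be deleted, or the $|G|$ elements ${}^{p_k^{-1}}g_k$ all lie in $G\setminus\{1\}$ and the proof of Proposition~\ref{prop:short} applies.

(b) Taking inverses in (1.1.1) and (1.1.2) shows that $g\bt h\mapsto(h\bt g)^{-1}$ defines an isomorphism $G\bt H\to H\bt G$. It maps tensors onto tensors by Lemma~\ref{lem:rules}(iii). So the roles of $G$ and $H$ can be exchanged, and for finite groups the exponent $|G|$ in Theorem~\ref{thm:main} can be replaced by $\min\{|G|,|H|\}-1$.
\end{rem}

The first assertion of Theorem~\ref{thm:main} also applies to products which are infinite, such as the following one from \cite[Section~2]{DLP}.

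\begin{example}
Let $G=\{1,t\}$ and $H=\mathbb{Z}$. Let $t$ act on $H$ as $-1$, and let the other three actions be trivial. The assignment $1\bt h\mapsto0$, $t\bt h\mapsto h$ respects (1.1.1) and (1.1.2), so $G\bt H$ maps onto $\mathbb{Z}$ and is infinite. By Remark~\ref{rem:bounds}(a), each of its elements is a single tensor.
\end{example}

\section{Applications to nonabelian homology and to Schur's theorem}

Let $G$ and $A$ act on each other, and on themselves by conjugation. Inassaridze's groups $H_1(G,A)$ and $H_0(G,A)$ are the kernel and the cokernel of a homomorphism from $G\otimes A$ to a quotient of $A$; see \cite{Ina96a} or \cite[Section~4]{KT26}. We thus recover \cite[Corollary~4.1]{KT26}, with explicit bounds.

\begin{cor}
If $G$ and $A$ are finite, then $|H_0(G,A)|\le|A|$ and $|H_1(G,A)|\le(|G||A|)^{|G|}$.
\end{cor}

\begin{proof}
The first group is a quotient of $A$. The second is a subgroup of $G\otimes A$, to which Corollary~\ref{cor:others} applies.
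\end{proof}

It is known that Schur's theorem can be deduced from the finiteness of tensor squares, see \cite[Section~3]{DLP}. Since we have not used Schur's theorem, it becomes a consequence of Theorem~\ref{thm:main}.

\begin{cor}[Schur]
Let $K$ be a group whose center has finite index $n$. Then every element of $[K,K]$ is a product of $n$ commutators, and $[K,K]$ is finite.
\end{cor}

\begin{proof}
Let $Q=K/Z(K)$, and form $Q\bt Q$ with all four actions by conjugation. The commutator $[x,y]=xyx^{-1}y^{-1}$ of $x,y\in K$ depends only on the images $\bar x,\bar y\in Q$. Writing ${}^{x}y=xyx^{-1}$, we have
\[
[xx',y]=[{}^{x}x',{}^{x}y]\,[x,y]\qquad\text{and}\qquad[x,yy']=[x,y]\,[{}^{y}x,{}^{y}y'].
\]
Hence $\bar x\bt\bar y\mapsto[x,y]$ defines an epimorphism $Q\bt Q\to[K,K]$, and both assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
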